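\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\h}{\mathfrak h}
\newcommand{\op}{\boldsymbol\rho}
\newcommand{\opp}{\boldsymbol p}
\newcommand{\Wh}{\mathrm W_{2,\hbar}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Hs}[1]{\|\sqrt{\op}\|_{\dot{\mathcal H}^{#1}}}
\newcommand{\pr}[1]{|#1\rangle\langle #1|}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\osc}{osc}

\title{Quantum Optimal Transport and Sharp Self-Distance Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
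In the optimal transport pseudometric of Golse, Mouhot and Paul, the squared distance from a density operator to itself is at least $2d\hbar$. Lafleche bounded it by $4d\hbar$ plus a multiple of the Wigner--Yanase skew information. We prove that the excess over $2d\hbar$ is controlled by $\hbar^{1+s}$ times the squared $\dot H^s$ norm of the symbol of the square root of the operator, and that this holds exactly for $1\le s<5/2$. For $s=1$ we find the best constant. For smooth symbols the excess is $O(\hbar^{7/2})$, and this rate is optimal. We also reverse Lafleche's estimate of the distance between an operator and its Husimi transform, and obtain the second term in the semiclassical expansion of this distance.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Golse, Mouhot and Paul \cite{GMP} and Golse and Paul \cite{GP} defined quantum versions of the Wasserstein distance of order $2$ in order to study mean-field and classical limits. Because of the uncertainty principle, these quantities do not vanish on the diagonal. Their value there, the ``self-distance'', is the initial error in the resulting stability estimates. Our aim is to determine its size.

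For the related cost of De Palma and Trevisan \cite{DPT}, the squared self-distance is given exactly by the Wigner--Yanase skew information. No such formula is known for the cost of \cite{GMP}. In finite dimension, T\'oth and Pitrik bounded it from above by the convex roof of the variance \cite{TP1}, and from below by the skew information \cite{TP2}. On $L^2(\R^d)$, the best general upper bounds we know of are those of Lafleche \cite{L}, which are recalled below.

\subsection{Quantum optimal transport pseudometrics}

We use the conventions of \cite{L}. Let $\h=L^2(\R^d)$, $h=2\pi\hbar$ and $\opp=-i\hbar\nabla$, and let $\|\cdot\|_2$ be the Hilbert--Schmidt norm. We denote by $\cP_2$ the set of operators $\op\ge0$ on $\h$ such that $h^d\Tr\op=1$ and $\Tr(\sqrt{\op}\,(|x|^2+|\opp|^2)\sqrt{\op})<\infty$. Traces of products of two positive operators are always understood in this symmetric form.

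For a probability measure $f$ on $\R^{2d}$ and $\op,\op_2\in\cP_2$, set
\begin{align*}
\Wh(f,\op)^2&=\inf_\gamma\int\Tr\big((|x-y|^2+|\opp-\xi|^2)\,\gamma(\mathrm dz)\big),\qquad z=(y,\xi),\\
\Wh(\op,\op_2)^2&=\inf_\Gamma\ \Tr\big((|x-x_2|^2+|\opp-\opp_2|^2)\,\Gamma\big).
\end{align*}
Here $\gamma$ ranges over the positive operator valued measures with trace $f$ and total mass $h^d\op$. The operator $\Gamma\ge0$ acts on $\h\otimes\h$ and has partial traces $h^d\op$ and $h^d\op_2$. The first quantity is at least $d\hbar$, and the second is at least $2d\hbar$.

The Wigner transform of an operator $K$ is
\[
f_K(x,\xi)=\int e^{-iy\cdot\xi/\hbar}\,K(x+\tfrac y2,x-\tfrac y2)\dd y .
\]
Its Husimi transform $\tilde f_K$ is the convolution of $f_K$ with the centered Gaussian of variance $\hbar/2$ in each variable. We write
\[
\Hs{s}=\|(-\Delta)^{s/2}f_{\sqrt{\op}}\|_{L^2},\qquad
\|g\|_{\dot B^{5/2}_{2,1}}=\sum_{j\in\mathbb Z}2^{5j/2}\|g_j\|_{L^2},
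\]
where $g_j$ is the part of $g$ with frequencies of modulus in $[2^j,2^{j+1})$. The quantity
\[
\hbar^2\Hs1^2=h^d\big(\|[x,\sqrt{\op}]\|_2^2+\|[\opp,\sqrt{\op}]\|_2^2\big)
\]
is twice the total skew information of position and momentum.

The main theorem of Lafleche \cite[Theorem 1.1]{L} states that every $\op\in\cP_2$ satisfies
\begin{align}
\Wh(\tilde f_{\op},\op)^2&\le d\hbar+\hbar^2\Hs1^2,\label{L1}\\
\Wh(\op,\op)^2&\le 4d\hbar+4\hbar^2\Hs1^2.\label{L2}
\end{align}
As he points out, \eqref{L2} only shows that $\Wh(\op,\op)^2-2d\hbar=O(\hbar)$, however smooth $\op$ may be.

\subsection{The self-distance bounds}

Our first theorem replaces \eqref{L2} by a complete scale of estimates.

\begin{thm}\label{main}
Let $d\ge1$ and $s\ge0$. Let $C(s,d)\in[0,\infty]$ be the smallest constant such that, for all $\hbar>0$ and $\op\in\cP_2$,
\begin{equation}\label{eq:main}
\Wh(\op,\op)^2\le 2d\hbar+C(s,d)\,\hbar^{1+s}\Hs{s}^2 .
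\end{equation}
Then $C(s,d)$ is finite if and only if $1\le s<5/2$. Moreover, with $c_d,C_d>0$ depending only on $d$, the following statements hold.
\begin{enumerate}
\item[(i)] $C(1,d)=2$.
\item[(ii)] $C(s,d)\le50$ for $1\le s\le2$, in every dimension.
\item[(iii)] $c_d\le(5-2s)\,C(s,d)\le C_d$ for $1\le s<5/2$.
\item[(iv)] For all $\hbar>0$ and $\op\in\cP_2$,
\[
\Wh(\op,\op)^2\le 2d\hbar+C_d\,\hbar^{7/2}\,\|f_{\sqrt{\op}}\|_{\dot B^{5/2}_{2,1}}^2 .
\]
There is a family $\op=\op_\hbar$, with $f_{\sqrt{\op}}$ bounded in the Schwartz space, such that $\Wh(\op,\op)^2\ge2d\hbar+c_d\hbar^{7/2}$ for all small $\hbar$.
\end{enumerate}
\end{thm}

Thus the right-hand side of \eqref{L2} can be divided by two, and neither of its coefficients can be lowered further. The inequality $C(1,d)\le2$ is a short consequence of the coupling in \cite{L} and the convex roof bound in \cite{TP1}. Its optimality and the range $s>1$ need other arguments. The threshold $5/2$ comes from the points where the symbol of $\sqrt{\op}$ vanishes to second order.

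\begin{remark}
The upper bounds are proved for the convex roof of the total variance, which is the measure of nonclassicality studied in \cite{Y,K}. Each of them therefore also yields a probability measure $f$ such that $\Wh(f,\op)^2-d\hbar$ is at most half of the corresponding error term (see Lemma \ref{glue}).
\end{remark}

Inequality \eqref{L1} behaves differently: it can be reversed for every state.

\begin{thm}\label{reverse}
For all $\hbar>0$ and $\op\in\cP_2$,
\begin{equation}\label{eq:rev}
\max\Big\{\big\|\nabla\tilde f_{\op}^{1/2}\big\|_{L^2}^2,\ \frac{\Hs1^2}{100\,d}\Big\}
\le\frac{\Wh(\tilde f_{\op},\op)^2-d\hbar}{\hbar^2}\le\Hs1^2 .
\end{equation}
\end{thm}

The upper bound here is \eqref{L1}. The first lower bound has the sharp constant, by Corollary \ref{cor} below. We do not claim that the constant in the second one is optimal, and we leave open whether it can be made independent of $d$.

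\subsection{Application: thermal states, projections and smooth symbols}

For the thermal states of \cite[Section 1.3]{L}, it is shown there that $\Hs1$ is bounded uniformly in $\hbar$. Theorem \ref{main} then gives $\Wh(\op,\op)^2=2d\hbar+O(\hbar^2)$.

If $\op$ is a multiple of a finite rank projection $P$, Theorem \ref{reverse} shows that $\Wh(\tilde f_{\op},\op)=O(\sqrt\hbar)$ if and only if $\|[x,P]\|_2^2+\|[\opp,P]\|_2^2=O(\hbar\Tr P)$. The commutator estimate used in \cite{L} for spectral projections is therefore also necessary.

For convergent symbols we obtain an expansion.

\begin{cor}\label{cor}
Let $\op=\op_\hbar\in\cP_2$ be such that $f_{\sqrt{\op}}\to\varphi$ in $H^1(\R^{2d})$ as $\hbar\to0$. Then
\[
\Wh(\tilde f_{\op},\op)^2=d\hbar+\hbar^2\|\nabla\varphi\|_{L^2}^2+o(\hbar^2).
\]
\end{cor}

\section{Proof of the upper bounds}

From now on, $\lesssim$ and $\asymp$ hide constants that depend only on the dimension.

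\subsection{Classical case}

We begin with an inequality for nonnegative functions, which is the source of the exponent $5/2$. The pointwise step is Glaeser's argument \cite{Gl}. The use of quadratic variation follows the theory of composition operators on Besov spaces, see \cite{BLS}.

\begin{lem}\label{classical}
Let $u\ge0$ belong to $H^m(\R^n)$ for every $m$. On $\{u>0\}$, define $\omega=(|\nabla u|^4/u^2+|\nabla^2u|^2)^{1/2}$. Then
\[
\int_{u>0}\omega^2\min(1,\omega/u)\le C_n\,\|u\|_{\dot B^{5/2}_{2,1}}^2 .
\]
\end{lem}

\begin{proof}
\emph{Step 1: one dimension.} Let $u\ge0$ be of class $C^2$ on $\R$, and assume that $w=u''$ tends to $0$ at infinity. Put $\omega_1=\max(|w|,u'^2/u)$. Let $V(w)^2$ be the supremum of $\sum_i(\osc_{I_i}w)^2$ over families of non-overlapping intervals. We claim that, for every $\ell>0$,
\begin{equation}\label{weak}
\int_\Omega\omega_1^2\le C\,\ell\,V(w)^2,\qquad\text{where }\Omega=\{0<u\le\ell^2\omega_1\}.
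\end{equation}

Let $w^*(x)=\sup_{|y-x|\le2\ell}|w(y)|$. Suppose that $x\in\Omega$ and $\omega_1(x)=u'^2/u$. Then $r=2u/|u'|\le2\ell$, and Taylor's formula gives $0\le u-r|u'|+r^2w^*/2$. This means $u'^2/u\le2w^*$. Hence $\omega_1\le2w^*$ and $u\le2\ell^2w^*$ everywhere on $\Omega$.

Cut $\R$ into cells of length $\ell$ and sort them by their index modulo $5$. To prove \eqref{weak}, it is then enough to show that $\sum_iw^*(x_i)^2\le CV(w)^2$ for any points $x_1<\dots<x_m$ of $\Omega$ whose gaps are at least $4\ell$.

For $1<i<m$, let $I_i=[x_{i-1}-2\ell,x_{i+1}+2\ell]$ and $M_i=\sup_{I_i}|w|$. The second divided difference of $u$ at $x_{i-1},x_i,x_{i+1}$ equals $w(y)/2$ for some $y\in I_i$. Its modulus is at most $2(4\ell)^{-2}\cdot2\ell^2M_i$. So $|w(y)|\le M_i/2$, and therefore
\[
w^*(x_i)\le M_i\le2\osc_{I_i}w .
\]
The intervals $I_i$ with $i$ in a given class modulo $3$ do not overlap. At the two remaining points, $w^*\le\sup|w|\le V(w)$. This proves \eqref{weak}. Taking $\ell=t^{-1/2}$ and integrating over $t\in(0,1)$, we obtain
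\begin{equation}\label{oneD}
\int_{u>0}\omega_1^2\min(1,\omega_1/u)\le C\,V(w)^2 .
\end{equation}

\emph{Step 2: higher dimensions.} Let $e$ range over the unit vectors $e_i$ and $(e_i+e_j)/\sqrt2$, $i\neq j$. Then $\omega\le C_n\max_e\max(|\partial_e^2u|,|\partial_eu|^2/u)$. We apply \eqref{oneD} on the lines parallel to $e$. It remains to estimate $\int_{e^\perp}V(\partial_e^2u)^2$.

For a real function $g$ on an interval $I$, one has $(\osc_Ig)^2\le8\|g\|_{L^2(I)}\|g'\|_{L^2(I)}$, because $g$ minus its mean vanishes somewhere. Hence $V(g)^2\le8\|g\|_{L^2}\|g'\|_{L^2}$. The series $\sum_j\partial_e^2u_j$ converges uniformly, so Minkowski's inequality gives
\[
\|V(\partial_e^2u)\|_{L^2(e^\perp)}\le\sum_j\big(8\|\partial_e^2u_j\|_{L^2}\|\partial_e^3u_j\|_{L^2}\big)^{1/2}\le C\|u\|_{\dot B^{5/2}_{2,1}}.\qedhere
\]
\end{proof}

\subsection{Coherent states}\label{sec:not}

Set $S=h^{d/2}\sqrt{\op}$, so that $S\ge0$ and $\|S\|_2=1$. Let $a=(x+i\opp)/\sqrt{2\hbar}$ and $N=\sum_ja_j^*a_j$. We identify $z=(y,\xi)$ with $\alpha=(y+i\xi)/\sqrt{2\hbar}\in\C^d$. On $\C^d$ we always use the Lebesgue measure divided by $\pi^d$, so that $\mathrm d\alpha=h^{-d}\mathrm dz$. The Wirtinger gradients are denoted by $\partial$ and $\bar\partial$.

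Let $\tau_\alpha=e^{\alpha\cdot a^*-\bar\alpha\cdot a}$, let $\psi_0$ be the normalized ground state of $N$, and put $\psi_\alpha=\tau_\alpha\psi_0$ and $N_\alpha=\tau_\alpha N\tau_\alpha^*$. Then
\begin{equation}\label{cost}
|x-y|^2+|\opp-\xi|^2=d\hbar+2\hbar N_\alpha,\qquad N_\alpha=\sum_j(a_j-\alpha_j)^*(a_j-\alpha_j).
\end{equation}

Let $e_k(\alpha)=e^{k\cdot\bar\alpha-\bar k\cdot\alpha}$, so that $\tau_\alpha^*\tau_k\tau_\alpha=e_k(\alpha)\tau_k$. We expand functions as $g=\int\hat g(k)e_k\dd k$ and Hilbert--Schmidt operators as $Y=\int\hat Y(k)\tau_k\dd k$. Both expansions are isometric. Define $[Y]_s^2=\int|k|^{2s}|\hat Y|^2\dd k$. The Weyl symbol of $\tau_k$ is $e_k$, whence
\begin{equation}\label{scale}
\hbar^s\Hs{s}^2=2^s[S]_s^2 .
\end{equation}
For $v\in\h$ we have, in $L^2(\mathrm d\alpha;\h)$,
\begin{equation}\label{fourier}
\tau_\alpha^*Y\tau_\alpha v=\int\hat Y(k)\,e_k(\alpha)\,\tau_kv\dd k .
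\end{equation}
Such expressions will be estimated with Plancherel's theorem for Hilbert space valued functions. We write $S_\alpha=\tau_\alpha^*S\tau_\alpha$ and
\[
u(\alpha)=\langle\psi_\alpha,S\psi_\alpha\rangle,\qquad \hat u(k)=e^{-|k|^2/2}\hat S(k).
\]
The function $u$ is nonnegative, real analytic and in every $H^m$. It is not identically zero, so it is positive almost everywhere.

Let $\mathcal K=L^2(\C^d)$. We identify a field of vectors $\phi=(\phi_\alpha)$ in $\h$ with the operator $g\mapsto\int g(\alpha)\phi_\alpha\dd\alpha$ from $\mathcal K$ to $\h$. Thus $\phi\phi^*=\int\pr{\phi_\alpha}\dd\alpha$. The field $(\tau_\alpha v)$ defines a bounded operator $A_v$ with $\|A_v\|=\|v\|$. In particular, $A:=A_{\psi_0}$ satisfies $AA^*=1$. Functions act on $\mathcal K$ by multiplication, and for $g\in L^2$,
\begin{equation}\label{toeplitz}
\widehat{A_v\,g\,A^*}(k)=\hat g(k)\,\langle\psi_k,v\rangle .
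\end{equation}

Let $Z_1,\dots,Z_{2d}$ be the real and imaginary parts of $a$ on $\h$, and of $\alpha$ on $\mathcal K$. For an operator $X$ between two of these spaces, put $X^{l,t}=e^{itZ_l}Xe^{-itZ_l}$ and
\[
\|\delta X\|_2^2=\sum_l\lim_{t\to0}\frac{\|X^{l,t}-X\|_2^2}{t^2},\qquad L(X)=\sup_{l,t}\frac{\|X^{l,t}-X\|}{|t|}.
\]
For an operator $Y$ on $\h$ and a field $\phi$, this gives
\[
\|\delta Y\|_2=[Y]_1,\qquad\|\delta\phi\|_2^2=\int\langle\phi_\alpha,(N_\alpha+\tfrac d2)\phi_\alpha\rangle\dd\alpha .
\]
Since $(XT)^{l,t}=X^{l,t}T^{l,t}$, we have
\begin{equation}\label{leibniz}
\|\delta(XT)\|_2\le\|T\|\,\|\delta X\|_2+\sqrt{2d}\,L(T)\,\|X\|_2 .
\end{equation}
Bounded functions on $\C^d$ have $L=0$. Also $A_v^{l,t}=A_{e^{itZ_l}v}$, so $L(A_v)\le\max_l\|Z_lv\|$ and $L(A)\le1/2$.

Finally, we set $\|X\|_\sharp^2=\|X\|_2^2+\|\delta X\|_2^2$ and $\|v\|_*^2=\langle v,(1+\frac d2+N)v\rangle$. For a field, $\|\phi\|_\sharp^2=\int\|\tau_\alpha^*\phi_\alpha\|_*^2\dd\alpha$.

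\subsection{Quantum case}

Define
\[
\cV(S)=\inf\int\sum_j\big\|\big(a_j-m_j(\alpha)\big)\phi_\alpha\big\|^2\dd\alpha ,
\]
where the infimum is over fields with $\phi\phi^*=S^2$ and measurable maps $m:\C^d\to\C^d$. The first bound in the next lemma is the convex roof bound of \cite{TP1}.

\begin{lem}\label{glue}
One has $\Wh(\op,\op)^2\le2d\hbar+4\hbar\,\cV(S)$ and $\inf_f\Wh(f,\op)^2\le d\hbar+2\hbar\,\cV(S)$.
\end{lem}

\begin{proof}
The operator $\Gamma=\int\|\phi_\alpha\|^{-2}\pr{\phi_\alpha\otimes\phi_\alpha}\dd\alpha$ has both partial traces equal to $S^2$. For a unit vector $v$, the cost of $v\otimes v$ is twice the total variance of $(x,\opp)$ in the state $v$. By \eqref{cost}, this is at most $2d\hbar+4\hbar\langle v,N_mv\rangle$ for any $m\in\C^d$. The first bound follows. For the second one, take for $\gamma$ the image of $\pr{\phi_\alpha}\dd\alpha$ under $m$.
\end{proof}

\begin{prop}\label{low}
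One has $\cV(S)\le[S]_1^2$, and $\cV(S)\le25\,[S]_s^2$ for $1\le s\le2$.
\end{prop}

\begin{proof}
As in \cite{L}, take $\phi_\alpha=S\psi_\alpha$, and write $m=\alpha+\mu(\alpha)$. The integrand in $\cV$ is then $\sum_j\|(a_j-\mu_j)S_\alpha\psi_0\|^2$. For $\mu=0$, its integral is $[S]_1^2$, by \eqref{fourier} and $a_j\psi_k=k_j\psi_k$.

For the second bound, \eqref{fourier} gives $S_\alpha\psi_0=u\psi_0+\bar\partial u\cdot a^*\psi_0+\chi_\alpha$, where $\chi_\alpha$ lies in the spectral subspace $N\ge2$ and
\[
\int\|N^{1/2}\chi_\alpha\|^2\dd\alpha=\int|k|^2(1-e^{-|k|^2})|\hat S|^2\dd k\le[S]_s^2 .
\]
Choose $\mu=\bar\partial u/u$ where $|\bar\partial u|<u$, and $\mu=0$ elsewhere. In both cases,
\[
\Big(\sum_j\|(a_j-\mu_j)S_\alpha\psi_0\|^2\Big)^{1/2}\le\frac{|\bar\partial u|^2}{u}+2\|N^{1/2}\chi_\alpha\| .
\]
We now use an integration by parts in the manner of Lions and Villani \cite{LV}. For $\eta>0$,
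\[
\int\frac{|\nabla u|^4}{(u+\eta)^2}=\int\frac{|\nabla u|^2\Delta u+2\nabla^2u(\nabla u,\nabla u)}{u+\eta}\le3\|\Delta u\|_{L^2}\Big\|\frac{|\nabla u|^2}{u+\eta}\Big\|_{L^2}.
\]
Since $|\bar\partial u|^2=|\nabla u|^2/4$ and $\Delta e_k=-4|k|^2e_k$, it follows that
\[
\big\||\bar\partial u|^2/u\big\|_{L^2}\le3\big\||k|^2\hat u\big\|_{L^2}\le3[S]_s .
\]
Hence $\cV(S)^{1/2}\le5[S]_s$.
\end{proof}

To second order, $S\psi_\alpha$ is a slightly squeezed coherent state. To go beyond $s=2$, we squeeze $\psi_\alpha$ in the opposite direction before applying $S$, and then restore the resolution of the identity. This is possible wherever $u$ varies slowly. Lemma \ref{classical} controls the remaining region.

\begin{prop}\label{high}
One has
\[
\cV(S)\lesssim\int\min(|k|^2,|k|^6)\,|\hat S|^2\dd k+\|u\|_{\dot B^{5/2}_{2,1}}^2 .
\]
\end{prop}

\begin{proof}
\emph{Step 1: Taylor expansion.} Let $(v_n)$ be an orthonormal basis of $\ker(N-2)$. For a symmetric matrix $\zeta$, write
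\[
Q[\zeta]=\tfrac12\sum_{j,l}\zeta_{jl}\,a_j^*a_l^*\psi_0=\sum_n\zeta_nv_n .
\]
Let $v$ be $\psi_0$ or one of the $v_n$. In the formula $\tau_kv=e^{-|k|^2/2}e^{k\cdot a^*}e^{-\bar k\cdot a}v$, truncate the product of the last two exponentials at total degree $2$. The error has $*$-norm $\lesssim\min(|k|^3,|k|)$. For $|k|\le1$ this is Taylor's formula, and for $|k|\ge1$ it follows from $\|\tau_kv\|_*\lesssim|k|$.

Put $u_1=\bar\partial u$ and $u_2=\bar\partial^2u$. By \eqref{fourier},
\begin{align}
S_\alpha\psi_0&=u\psi_0+u_1\cdot a^*\psi_0+Q[u_2]+O_*(r),\label{T1}\\
S_\alpha v&=uv+O_*(|\nabla u|+|\nabla^2u|+r).\label{T2}
\end{align}
Here $O_*$ refers to the norm $\|\cdot\|_*$, and the function $r(\alpha)\geq0$ satisfies
\[
\|r\|_{L^2}^2\lesssim\int\min(|k|^2,|k|^6)|\hat S|^2\dd k .
\]
The function $|\nabla^3u|$ obeys the same bound, so we may assume that $r\ge|\nabla^3u|$.

Let $\omega$ be as in Lemma \ref{classical}, and set
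\[
\kappa=(\omega/u)^{1/2},\qquad b=r+\omega\min(1,\kappa).
\]
By that lemma, it suffices to prove that $\cV(S)\lesssim\|b\|_{L^2}^2$. Note that $|\nabla u|\le u\kappa$ and $|\nabla^2u|\le u\kappa^2=\omega$.

\emph{Step 2: the decomposition.} Let $\varepsilon\in(0,1)$ be a small constant depending only on $d$. Let $\vartheta$ be a smooth function with values in $[0,1]$, equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$. On $\{u>0\}$, define
\[
\theta=\vartheta(\kappa^4/\varepsilon^4),\qquad\mu=\theta\,\frac{u_1}u,\qquad g=\theta\Big(\frac{u_1\otimes u_1}u-u_2\Big),\qquad\zeta=\frac gu ,
\]
and extend these functions by $0$. Then $|\mu|\le\theta\kappa$ and $|\zeta|\le C\theta\kappa^2\le C\varepsilon^2$, with $C$ independent of $\varepsilon$.

Let $M=A+\sum_nA_{v_n}\zeta_n$. This is the field $\tau_\alpha(\psi_0+Q[\zeta(\alpha)])$. Let $F=MM^*$, and fix $\varepsilon$ so small that $\|F-1\|\le1/2$. We take
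\[
\phi=SF^{-1/2}M,\qquad m=\alpha+\mu(\alpha).
\]
Then $\phi\phi^*=S^2$.

We shall use the bounds
\begin{equation}\label{bounds}
|\zeta|\,(|\nabla u|+|\nabla^2u|+r)+u|\zeta|^2+|\nabla g|\lesssim b .
\end{equation}
For the first two terms, this holds because $u\kappa^3\le b$ wherever $\kappa\le1$. For the last one, we compute on $\{u>0\}$ that
\[
\Big|\nabla\Big(\frac{u_1\otimes u_1}u-u_2\Big)\Big|\lesssim u\kappa^3+|\nabla^3u|,\qquad|\nabla(\kappa^4)|\lesssim\kappa^5+\kappa^2\frac{|\nabla^3u|}u .
\]
Thus $|\nabla g|\lesssim\mathbf 1_{\kappa\le\varepsilon}(u\kappa^3+|\nabla^3u|)$ on $\{u>0\}$, and this is a bounded function. As $|g|\lesssim u$, the function $g$ is Lipschitz on all of $\C^d$ and belongs to $L^2$. This proves \eqref{bounds} almost everywhere.

\emph{Step 3: the main term $SM$.} By \eqref{T1}, \eqref{T2} and \eqref{bounds},
\[
\tau_\alpha^*(SM)_\alpha=u\psi_0+u_1\cdot a^*\psi_0+Q[u_2+g]+O_*(b).
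\]
Apply $a_j-\mu_j$. We have $u_1-u\mu=(1-\theta)u_1$ and $u_2+g-\mu\otimes u_1=(1-\theta)u_2$. Up to a vector of norm $O(b)$, the result is therefore
\[
(1-\theta)\Big((u_1)_j\,\psi_0+\sum_l(u_2)_{jl}\,a_l^*\psi_0\Big)-\mu_j\,Q[u_2+g].
\]
Where $\theta\ne1$ we have $\kappa\gtrsim1$, so the first term is $O(\omega)=O(b)$. The second term is $O(\theta u\kappa^3)=O(b)$. Hence
\begin{equation}\label{mainterm}
\int\sum_j\|(a_j-m_j)(SM)_\alpha\|^2\dd\alpha\lesssim\|b\|_{L^2}^2 .
\end{equation}

\emph{Step 4: the normalization.} Write $F^{-1/2}-1=(F-1)G$, where $G$ is a power series in $F-1$ with coefficients of modulus at most $1$. We have $\|M\|+L(M)\lesssim1$ and $L((F-1)^q)\le q\,2^{1-q}L(F)$. Hence $\|GM\|+L(GM)\lesssim1$, and \eqref{leibniz} gives
\[
\|\phi-SM\|_\sharp\lesssim\|S(F-1)\|_\sharp .
\]
Now
\[
F-1=\sum_n\big(A_{v_n}\zeta_nA^*+A\,\bar\zeta_nA_{v_n}^*\big)+\sum_{n,n'}A_{v_n}\zeta_n\bar\zeta_{n'}A_{v_{n'}}^* .
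\]
Multiply on the left by $S$, and in each term replace $SA_v$ by $A_vu$. By \eqref{T2}, \eqref{bounds} and \eqref{leibniz}, this creates an error of $\sharp$-norm $\lesssim\|b\|_{L^2}$. The double sum then obeys the same bound, since $u|\zeta|^2\lesssim b$.

What remains are the operators $A_{v_n}g_nA^*$, with $g_n=u\zeta_n$, and their adjoints. Since $|\langle\psi_k,v_n\rangle|\le|k|^2e^{-|k|^2/2}$, formula \eqref{toeplitz} yields
\[
\|A_{v_n}g_nA^*\|_\sharp^2\le\int(1+|k|^2)|k|^4e^{-|k|^2}|\hat g_n|^2\dd k\lesssim\|\nabla g\|_{L^2}^2\lesssim\|b\|_{L^2}^2 .
\]
So $\|\phi-SM\|_\sharp\lesssim\|b\|_{L^2}$. As $\mu$ is bounded, \eqref{mainterm} remains true with $\phi$ in place of $SM$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{main}]
Lemma \ref{glue}, Proposition \ref{low} and \eqref{scale} give $C(1,d)\le2$ and (ii).

Let $1\le s<5/2$. The first term in Proposition \ref{high} is at most $[S]_s^2$. Since $\hat u=e^{-|k|^2/2}\hat S$, the Cauchy--Schwarz inequality gives
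\[
\|u\|_{\dot B^{5/2}_{2,1}}^2\lesssim[S]_s^2\sum_{j\in\mathbb Z}2^{(5-2s)j}e^{-4^j}\lesssim\frac{[S]_s^2}{5-2s}.
\]
This proves the upper bound in (iii).

Finally, both terms in Proposition \ref{high} are
\[
\lesssim\Big(\sum_j2^{5j/2}\|\mathbf 1_{2^j\le|k|<2^{j+1}}\hat S\|_{L^2}\Big)^2\asymp\hbar^{5/2}\|f_{\sqrt{\op}}\|_{\dot B^{5/2}_{2,1}}^2 ,
\]
which proves the upper bound in (iv).
\end{proof}

\section{Proof of the lower bounds}

In this section we prove Theorem \ref{reverse}. Let $f(\alpha)=\|S\psi_\alpha\|^2$, so that $f\dd\alpha=\tilde f_{\op}\dd z$. A coupling of $\tilde f_{\op}$ and $\op$ has a trace class density $\gamma(\alpha)\ge0$ with $\Tr\gamma(\alpha)=f(\alpha)$ and $\int\gamma\dd\alpha=S^2$. By \eqref{cost}, its cost is $d\hbar+2\hbar\cE$, where
\[
\cE=\int e(\alpha)\dd\alpha,\qquad e(\alpha)=\Tr(N_\alpha\gamma(\alpha)).
\]
A change of variables gives $\hbar^2\|\nabla\tilde f_{\op}^{1/2}\|_{L^2}^2=2\hbar\|\bar\partial\sqrt f\|_{L^2}^2$. Together with \eqref{scale}, this reduces the theorem to the two propositions below.

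\subsection{The Fisher information of the Husimi transform}

Let $G(w)=e^{-|w|^2}$, a probability density on $\C^d$. For a probability density $\nu$, let $H(\nu)=\int\nu\log(\nu/G)$. Then
\begin{equation}\label{LSI}
\Big|\int w\,\nu(w)\dd w\Big|^2\le H(\nu)\le\int\big|\bar\partial\log(\nu/G)\big|^2\,\nu .
\end{equation}
The second inequality is Gross's logarithmic Sobolev inequality \cite{Gr}. The first is the Gibbs variational principle applied to linear functions. The idea of applying Gross's inequality to Husimi functions is due to Carlen \cite{C}.

\begin{prop}\label{fisher}
$\|\bar\partial\sqrt f\|_{L^2}^2\le\cE$.
\end{prop}

\begin{proof}
Both marginals of the probability density $P(\alpha,\beta)=\langle\psi_\beta,\gamma(\alpha)\psi_\beta\rangle$ are equal to $f$. We have
\[
R:=\bar\partial_\beta P+(\beta-\alpha)P=\langle\psi_\beta,(a-\alpha)\gamma(\alpha)\psi_\beta\rangle .
\]
By the Cauchy--Schwarz inequality,
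\[
|R|^2\le P\sum_j\big\|\big((a_j-\alpha_j)\gamma(\alpha)^{1/2}\big)^*\psi_\beta\big\|^2 .
\]
Integrating, we get $\iint|R|^2/P\le\cE$. Since $R/P=\bar\partial_\beta\log\big(P/G(\beta-\alpha)\big)$, the second inequality in \eqref{LSI}, applied for each fixed $\alpha$, gives
\[
\iint P\log\frac{P}{f(\alpha)\,G(\beta-\alpha)}\le\cE .
\]
The function $f$ is bounded and has a finite second moment, so $f\log f$ is integrable. As the two marginals agree, we may replace $f(\alpha)$ by $f(\beta)$ in the last integral.

Let $R'(\beta)=\int(\alpha-\beta)P\dd\alpha$. The first inequality in \eqref{LSI}, applied for each fixed $\beta$, now shows that $\int|R'|^2/f\le\cE$. Finally,
\[
\bar\partial f(\beta)=\langle\psi_\beta,(a-\beta)S^2\psi_\beta\rangle=\int R\dd\alpha+R'(\beta).
\]
By Jensen's inequality, the first term also has norm at most $\sqrt\cE$ in $L^2(\mathrm d\beta/f)$. Therefore $\int|\bar\partial f|^2/f\le4\cE$, which is the claim.
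\end{proof}

\subsection{The skew information}

We use the inequality of Araki and Yamagami \cite{AY}: for Hilbert--Schmidt operators $X$ and $X'$,
\[
\|(XX^*)^{1/2}-(X'X'^*)^{1/2}\|_2\le\sqrt2\,\|X-X'\|_2 .
\]
Apply it to the row operators $(X_i)$ and $(X_i^{l,t})$, and let $t\to0$. This gives
\begin{equation}\label{AY}
S^2=\sum_iX_iX_i^*\quad\Longrightarrow\quad[S]_1^2\le2\sum_i\|\delta X_i\|_2^2 .
\end{equation}

\begin{prop}
$[S]_1^2\le100\,d\,\cE$.
\end{prop}

\begin{proof}
Let $c(\alpha)=\langle\psi_\alpha,\gamma(\alpha)\psi_\alpha\rangle^{1/2}$ and $\phi_\alpha=\gamma(\alpha)\psi_\alpha/c(\alpha)$, with $\phi_\alpha=0$ if $c(\alpha)=0$. By the Cauchy--Schwarz inequality, $\gamma'(\alpha)=\gamma(\alpha)-\pr{\phi_\alpha}$ is a positive operator. It annihilates $\psi_\alpha$. Write $\phi_\alpha=c\psi_\alpha+\chi_\alpha$ with $\chi_\alpha\perp\psi_\alpha$. Since $N_\alpha\ge1-\pr{\psi_\alpha}$,
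\[
f-c^2=\|\chi_\alpha\|^2+\Tr\gamma'\le\langle\chi_\alpha,N_\alpha\chi_\alpha\rangle+\Tr(N_\alpha\gamma')=e .
\]
Put $g=\sqrt f$ and $\varphi=\phi-Ag$, that is, $\varphi_\alpha=(c-g)\psi_\alpha+\chi_\alpha$. As $(g-c)^2\le f-c^2$, we obtain
\begin{equation}\label{phi}
\|\varphi\|_2^2\le2\cE,\qquad\|\delta\varphi\|_2^2\le(1+d)\,\cE .
\end{equation}

Let $\Pi=A^*A$. This is an orthogonal projection with $L(\Pi)\le1$. With $Y=\phi A^*$ and $X=\phi(1-\Pi)$, we have
\[
S^2=YY^*+XX^*+\int\gamma'\dd\alpha .
\]
We estimate the contribution of each term to \eqref{AY}.

First, $Y=AgA^*+\varphi A^*$. By \eqref{toeplitz} and Proposition \ref{fisher}, $[AgA^*]_1\le\|\bar\partial g\|_{L^2}\le\sqrt\cE$. With \eqref{leibniz} and \eqref{phi}, this gives $\|\delta Y\|_2\le4\sqrt{d\cE}$.

Next, $X=Ag(1-\Pi)+\varphi(1-\Pi)$. By \eqref{fourier} and \eqref{toeplitz}, the first term is the field
\[
\tau_\alpha\int\hat g(k)\,e_k(\alpha)\,\big(\psi_0-e^{-|k|^2/2}\psi_k\big)\dd k .
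\]
The vector in parentheses has squared norm $1-e^{-|k|^2}$, and the quadratic form of $N$ takes the value $|k|^2e^{-|k|^2}$ on it. Both are at most $|k|^2$. Hence $\|\delta(Ag(1-\Pi))\|_2^2\le(1+\frac d2)\cE$. With \eqref{leibniz} and \eqref{phi}, this gives $\|\delta X\|_2\le5\sqrt{d\cE}$.

Finally, $\int\gamma'\dd\alpha=\sum_iX_iX_i^*$, where $X_i$ is the field $\gamma'(\alpha)^{1/2}w_i$ and $(w_i)$ is an orthonormal basis of $\h$. We have
\[
\sum_i\|\delta X_i\|_2^2=\int\Tr\big((N_\alpha+\tfrac d2)\gamma'\big)\dd\alpha\le2d\,\cE .
\]
By \eqref{AY}, $[S]_1^2\le2(16+25+2)\,d\,\cE$.
\end{proof}

\section{Proofs of the particular cases}

We prove Corollary \ref{cor}, and then construct the states that give the lower bounds in Theorem \ref{main}.

\subsection{Convergent symbols}

\begin{proof}[Proof of Corollary \ref{cor}]
Since $\|S\psi_\alpha\|\ge\langle\psi_\alpha,S\psi_\alpha\rangle\geq0$, we have $\tilde f_{\op}^{1/2}\ge\tilde f_{\sqrt{\op}}\ge0$. Moreover $\tilde f_{\sqrt{\op}}\to\varphi$ in $L^2$, and $\|\varphi\|_{L^2}=1$. Hence
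\[
\|\tilde f_{\op}^{1/2}-\tilde f_{\sqrt{\op}}\|_{L^2}^2\le1-\|\tilde f_{\sqrt{\op}}\|_{L^2}^2\longrightarrow0 .
\]
By lower semicontinuity, $\liminf\|\nabla\tilde f_{\op}^{1/2}\|_{L^2}\ge\|\nabla\varphi\|_{L^2}$. The upper bound in \eqref{eq:rev} tends to $\|\nabla\varphi\|_{L^2}^2$, and the result follows.
\end{proof}

\subsection{Pure states: the range $s<1$}

If $S=\pr\psi$, the only coupling of $\op$ with itself is the product coupling. Its cost is twice the total variance, which equals $\hbar^2\Hs1^2$. For fixed $\hbar$, this can be arbitrarily large. For $0\le s<1$, H\"older's inequality gives $\Hs{s}\le\Hs1^s$. Therefore $C(s,d)=\infty$.

\subsection{A Landau level: the constant for $s=1$}

We imitate the lowest Landau level with finitely many coherent states. Fix $q\ge1$. A Gauss--Hermite quadrature gives a finitely supported probability measure $\nu=\sum_i\nu_i\delta_{w_i}$ on $\C$ with the same moments as $G\dd w$ up to degree $2q$. The functions $\epsilon_n(w)=w^n/\sqrt{n!}$, $0\le n\le q$, are orthonormal in $L^2(\nu)$. Define
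\[
S_0=\sum_{n<q}s_n\pr{\epsilon_n},\qquad s_n=c\,(q-n),\qquad\sum_{n<q}s_n^2=1 .
\]
Since $w\epsilon_n=\sqrt{n+1}\,\epsilon_{n+1}$, we find
\[
\|[w,S_0]\|_2^2=2\sum_{n<q}(n+1)(s_n^2-s_ns_{n+1})=1+\sum_{n<q}(n+1)(s_n-s_{n+1})^2=1+\frac3{2q+1}.
\]

Regard $w=y_1+i\xi_1$ as a point of the $(y_1,\xi_1)$ plane of $\R^{2d}$, without rescaling. Let $U_0:L^2(\nu)\to\h$ send $\nu_i^{-1/2}\mathbf 1_{\{w_i\}}$ to the coherent state centered at $w_i$. As $\hbar\to0$, we have $U_0^*U_0\to1$. The isometry $U=U_0(U_0^*U_0)^{-1/2}$ then satisfies $xU-Uy\to0$ and $\opp U-U\xi\to0$. Define $\op$ by $S=US_0U^*$. Then
\[
\hbar^2\Hs1^2\longrightarrow\|[w,S_0]\|_2^2=1+\frac3{2q+1}.
\]

Let $E$ be the space of holomorphic polynomials of degree less than $q$. Every coupling of $\op$ with itself is supported in the finite-dimensional space $UE\otimes UE$. On this space, the cost converges to the quadratic form
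\[
P\longmapsto\iint|w-w'|^2\,|P(w,w')|^2\dd\nu(w)\dd\nu(w'),\qquad P\in E\otimes E.
\]
Here $\nu$ may be replaced by the Gaussian measure. In the variables $t_\pm=(w\pm w')/\sqrt2$, monomials are orthogonal, and multiplication by $t_-$ does not decrease their norm. So the form is at least $2\|P\|^2$, and $\liminf_{\hbar\to0}\Wh(\op,\op)^2\ge2$.

Letting $q\to\infty$ gives $C(1,d)\ge2$, which completes the proof of (i). The same argument applies if $2d\hbar$ is replaced in \eqref{eq:main} by any larger multiple of $\hbar$.

\subsection{A double zero: the threshold $s=5/2$}

The next lemma applies to all couplings, entangled or not. It says that a small self-distance prevents the position density from having narrow holes.

\begin{lem}\label{holes}
Let $n$ be the law of $x_1$ in the state $h^d\op$, and let $4\hbar\lambda^2>\Wh(\op,\op)^2-2d\hbar$ with $\lambda>0$. Then there is a finite measure $n_0$ on $\R$ such that, for every interval $I$,
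\[
\big|\sqrt{n(I)}-\sqrt{n_0(I)}\big|\le\lambda,\qquad n_0(I+\sqrt\hbar)^2\le e^4\,n_0(I)\,n_0(I+2\sqrt\hbar).
\]
\end{lem}

\begin{proof}
Let $\Gamma$ be a coupling of cost less than $2d\hbar+4\hbar\lambda^2$. Let $x_1$ and $x_1'$ be the first coordinates of the two particles, and put $X_\pm=(x_1\pm x_1')/\sqrt2$. The cost is a sum of $d$ harmonic oscillators, each with lowest eigenvalue $2\hbar$ and spectral gap $4\hbar$. The first one acts on $X_-$. If $\Pi_0$ is its ground state projection, then $\|(1-\Pi_0)\Gamma^{1/2}\|_2\le\lambda$.

Set $n_0(I)=\|\mathbf 1_I(x_1)\Pi_0\Gamma^{1/2}\|_2^2$. The first claim is the triangle inequality.

In the state $\Pi_0\Gamma\Pi_0$, the variable $X_-$ is Gaussian and independent of $X_+$. Since $x_1=(X_++X_-)/\sqrt2$, the measure $n_0$ is the convolution of a positive measure with $G_0(t)=e^{-2t^2/\hbar}$. The second claim follows from the identity $G_0(t)^2=e^4G_0(t-\sqrt\hbar)\,G_0(t+\sqrt\hbar)$ and the Cauchy--Schwarz inequality.
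\end{proof}

Write $x=(x_1,x_\perp)$ and $\chi_j(x)=x_1e^{-4^jx_1^2-|x_\perp|^2}$. Let $J\ge0$ be an integer with $4^J\hbar\le1$. Define
\[
K_j(x,y)=h^{-d}\chi_j(x)\chi_j(y)\,e^{-|x-y|^2/\hbar^2},\qquad K=\sum_{j=0}^JK_j,\qquad\sqrt{\op}=\frac{K}{h^{d/2}\|K\|_2}.
\]
Each $K_j$ is a positive operator with a Schwartz kernel, so this defines a state $\op\in\cP_2$.

\begin{prop}\label{example}
There is $\hbar_0>0$, depending only on $d$, such that for $\hbar\le\hbar_0$ and $4^J\hbar\le1$,
\[
\|f_{\sqrt{\op}}\|_{H^{5/2}}^2\lesssim J+1,\qquad\Wh(\op,\op)^2-2d\hbar\gtrsim(J+1)^2\,\hbar^{7/2}.
\]
For $J=0$, the functions $f_{\sqrt{\op}}$ are bounded in the Schwartz space.
\end{prop}

\begin{proof}
The Wigner transform of $K_j$ is
\[
f_j(x,\xi)=(2\pi)^{-d}\int e^{-iv\cdot\xi-|v|^2}\chi_j(x+\tfrac{\hbar v}2)\,\chi_j(x-\tfrac{\hbar v}2)\dd v=4^{-j}F_j(2^jx_1,x_\perp,\xi).
\]
Since $2^j\hbar\le1$, the functions $F_j$ stay in a bounded subset of the Schwartz space. Hence $\|f_j\|_{H^m}\lesssim2^{(m-5/2)j}$ for $m=0,2,3$. For $i\le j$, it follows that
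\[
|\langle f_i,f_j\rangle_{H^{5/2}}|\le\|f_i\|_{H^3}\|f_j\|_{H^2}\lesssim2^{(i-j)/2}.
\]
Thus $\|f_K\|_{H^{5/2}}^2\lesssim J+1$ and $\|f_K\|_{L^2}\lesssim1$. Also $|K(x,y)|\ge|K_0(x,y)|$, so $h^{d/2}\|K\|_2\asymp1$. This proves the assertions about $f_{\sqrt{\op}}$.

The law $n$ of $x_1$ has a density proportional to $\iint K(x,y)^2\dd y\dd x_\perp$. With $y=x+\hbar v$, this density is comparable to
\[
x_1^2\int_\R(x_1+\hbar v_1)^2\Big(\sum_{j=0}^Je^{-4^j(x_1^2+(x_1+\hbar v_1)^2)}\Big)^2e^{-2v_1^2}\dd v_1 .
\]
The sum is always at most $J+1$. It is $\gtrsim J+1$ when $|x_1|\le3\sqrt\hbar$ and $|v_1|\le1$. For $|x_1|\le3\sqrt\hbar$, the density is therefore comparable to $(J+1)^2x_1^2(x_1^2+\hbar^2)$.

Let $\Lambda=(J+1)^2\hbar^{5/2}$, let $0<\eta<1$, and assume that $\hbar\le\eta^2$. For the intervals $I_i=[i\sqrt\hbar,(i+\eta)\sqrt\hbar]$, we obtain
\[
n(I_0)\lesssim\eta^5\Lambda,\qquad n(I_1)\asymp n(I_2)\asymp\eta\Lambda .
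\]
Suppose that $\Wh(\op,\op)^2-2d\hbar<4\hbar\eta^5\Lambda$. If $\eta$ is small, Lemma \ref{holes} with $\lambda^2=\eta^5\Lambda$ shows that $n_0$ satisfies the same three estimates. The second inequality of that lemma then gives $\eta^2\lesssim\eta^6$. This is false once $\eta$ is small enough in terms of $d$. We fix such an $\eta$ and take $\hbar_0=\eta^2$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
The choice $J=0$ gives the family in (iv). It also shows that $C(s,d)=\infty$ for $s>5/2$.

Now fix $J_0\geq0$ with $4^{-J_0}\le\hbar_0$, and take $\hbar=4^{-J}$ with $J\ge J_0$. For $1\le s\le5/2$, Proposition \ref{example} gives
\[
C(s,d)\gtrsim(J+1)\,2^{-(5-2s)J}.
\]
For $s=5/2$, letting $J\to\infty$ gives $C(5/2,d)=\infty$. For $s<5/2$, the choice $J=J_0+\lfloor(5-2s)^{-1}\rfloor$ gives the lower bound in (iii).
\end{proof}

\end{document}
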